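# Two-way transducers and transductions over varieties of monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carton and Dartois proved that deterministic two-way transducers with an aperiodic transition monoid realize exactly the FO-transductions. We determine all varieties of finite monoids for which such a correspondence holds: they are those whose languages are closed under unambiguous products. This characterizes the $\Delta_n$- and FO+MOD-transductions, and answers negatively the question of Carton and Dartois on $\mathcal J$-trivial transducers. We also remove determinism from their theorem, which answers a question of Dartois, Jecker and Reynier.

## 1 Introduction

Many logics on finite words correspond to varieties of finite monoids. In particular:

- (a) first-order logic FO corresponds to aperiodic monoids [18, 12];
- (b) FO+MOD, its extension by modular quantifiers, corresponds to monoids whose subgroups are solvable [20];
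- (c) the fragment $\mathcal B\Sigma_1$ corresponds to $\mathcal J$-trivial monoids [19];
- (d) the fragment $\Delta_2$ corresponds to the variety $\mathbf{DA}$ [16].

For functions, Engelfriet and Hoogeboom [8] identified deterministic two-way transducers with MSO-transductions. Carton and Dartois [5] then lifted (a) to this setting. They asked which other fragments keep their algebraic characterization, and in particular whether (c) can be lifted.

### Contribution

We answer this question for every variety $\mathbf V$. Deterministic two-way transducers with transition monoid in $\mathbf V$ realize exactly the $\mathbf V$-transductions if, and only if, $\mathbf V$ is closed under unambiguous products. Thus (b) and (d) can be lifted, and (c) cannot. The proof in [5] composes transducers. We need another method, since the class obtained for $\mathbf{DA}$ is not closed under composition.

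When $\mathbf V$ is closed under all products, as in (a) and (b), we prove that functional nondeterministic transducers realize the same class.

### Related work

Varieties of one-way transducers were studied by Reutenauer and Schützenberger [17] and by Filiot, Gauwin and Lhote [9]. FO-transductions have also been characterized by aperiodic streaming string transducers (see [7]) and by planar reversible transducers [13]. Bojańczyk [4] characterized them under origin semantics.

Functional two-way transducers can be determinized [8]. Dartois, Jecker and Reynier [7, Section 7] left open whether aperiodicity can be preserved.

We use four existing ideas: the search procedure of Hopcroft and Ullman [11], the registers of streaming string transducers [2], the two-sided Cayley graph (see Almeida and Costa [1]), and the bounded delay at non-periodic output positions of Filiot, Jecker, Löding and Winter [10]. We prove the versions that we need.

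### Structure

Sections 2 and 3 give the definitions and the results. Section 4 removes look-around without leaving the variety. Sections 5 and 6 contain the two translations. Section 7 shows that the closure condition is necessary.

## 2 Definitions

### 2.1 Two-way transducers

An input $w=a_1\cdots a_n$ is presented as ${\vdash}w{\dashv}$, with positions $0,\dots,n+1$. The *cut* $i$ lies between positions $i$ and $i+1$, for $-1\le i\le n+1$. We write $w(i,j)=a_{i+1}\cdots a_j$.

We use directed states, as in [6, 13]. A *two-way transducer* has a finite set $Q$ of states, each either *forward* or *backward*, and finitely many transitions
$$(p,a,v,q)\in Q\times(A\cup\{{\vdash},{\dashv}\})\times B^*\times Q.$$
A configuration is a pair of a state and a cut. A forward state reads the letter to the right of the cut, and a backward state reads the letter to the left. Applied at position $x$, the transition above writes $v$. It leads to $(q,x)$ if $q$ is forward and to $(q,x-1)$ otherwise. An *accepting run* goes from the initial state at cut $-1$ to a final state at cut $n+1$.

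The transducer is *deterministic* if each pair $(p,a)$ has at most one transition. It is *unambiguous* if each input has at most one accepting run. It is *functional* if all accepting runs on the same input write the same word.

The *crossing sequence* of a run at a cut lists the states of its configurations at that cut. These configurations split the run into *pieces*, which lie alternately on the two sides of the cut.

### 2.2 Transition monoid

The *behavior* $\operatorname{bh}(w)$ of $w\in A^*$ is the set of pairs $(p,q)$ such that some run enters the factor $w$ in state $p$ and leaves it in state $q$. Forward states enter on the left and leave on the right, and backward states do the opposite. The behavior of the empty word $\varepsilon$ is the identity. Equality of behaviors is a congruence [3], and the quotient of $A^*$ is the *transition monoid*.

A *variety* $\mathbf V$ is a class of finite monoids closed under submonoids, quotients and finite products. A *$\mathbf V$-transducer* is a two-way transducer whose transition monoid is in $\mathbf V$. A *$\mathbf V$-morphism* is a morphism from some $A^*$ onto a member of $\mathbf V$, and a *$\mathbf V$-language* is a language recognized by such a morphism. Finitely many $\mathbf V$-morphisms can always be combined into one.

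A product $L_0a_1L_1\cdots a_rL_r$ is *unambiguous* if each of its words has only one factorization $u_0a_1u_1\cdots a_ru_r$ with $u_i\in L_i$. We say that $\mathbf V$ is *closed under (unambiguous) products* if every (unambiguous) product of $\mathbf V$-languages is a $\mathbf V$-language.

### 2.3 $\mathbf V$-transductions

Let $h$ be a morphism, and mark some positions of ${\vdash}w{\dashv}$. The *$h$-type* of the marked word consists of the relative order of the marks, their letters, and the images under $h$ of the factors of $w$ that they delimit. A map with finitely many values on marked or unmarked words is *$\mathbf V$-definable* if it depends only on the $h$-type, for some $\mathbf V$-morphism $h$. A *$\mathbf V$-predicate* is a $\mathbf V$-definable property.

**Definition 1.** A *$\mathbf V$-transduction* is given by a $\mathbf V$-language as domain, a finite set of copies, and $\mathbf V$-predicates $\varphi^c_b(x)$ and $\varphi_\le^{c,c'}(x,y)$. The copy $c$ of position $x$ is a *node* with label $b\in B$ if $\varphi_b^c(x)$ holds. On each word of the domain, labels must be unique and the predicates $\varphi_\le^{c,c'}$ must order the nodes linearly. The output is the resulting word.

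For the varieties associated with FO, FO+MOD, $\mathcal B\Sigma_n$ ($n\ge1$) and $\Delta_n$ ($n\ge2$), all over the order signature, the $\mathbf V$-predicates are the properties definable in the logic. One direction follows by relativizing sentences to factors, and the other by coding free variables in the alphabet. In particular, aperiodic monoids give the FO-transductions of [5]. There, allowing nodes on the endmarkers only affects the image of $\varepsilon$.

**Example 2.** Map a nonempty word over $\{a,b\}$ to $01$ if its first and last letters agree, and to $10$ otherwise. This is a $\mathcal B\Sigma_1$-transduction. The first position carries a node $0$, the last carries a node $1$, and the order formula compares their letters.

## 3 Main results

**Theorem 3.** *For every variety $\mathbf V$, the following are equivalent.*

1. *$\mathbf V$ is closed under unambiguous products.*
2. *Deterministic $\mathbf V$-transducers realize exactly the $\mathbf V$-transductions.*
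3. *Unambiguous $\mathbf V$-transducers realize exactly the $\mathbf V$-transductions.*
4. *Every $\mathbf V$-transduction is realized by a functional $\mathbf V$-transducer.*

**Theorem 4.** *If $\mathbf V$ is closed under products, then functional $\mathbf V$-transducers realize exactly the $\mathbf V$-transductions. In particular, each of them is equivalent to a deterministic $\mathbf V$-transducer.*

In Theorem 3, Propositions 9 and 16 give $1\Rightarrow2$, and Proposition 9 gives $2\Rightarrow3$. The implication $3\Rightarrow4$ is immediate, and Proposition 18 gives $4\Rightarrow1$. Theorem 4 follows from Theorem 3 and Proposition 14.

**Corollary 5.**

1. *Functional aperiodic two-way transducers realize exactly the FO-transductions.*
2. *Deterministic, or functional, two-way transducers whose transition monoid has only solvable subgroups realize exactly the FO+MOD-transductions.*
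3. *For $n\ge2$, the $\Delta_n$-transductions are the functions of deterministic transducers over the variety of $\Delta_n$, which is $\mathbf{DA}$ for $n=2$.*
4. *The corresponding statement for $\mathcal B\Sigma_n$ fails for every $n\ge1$.*

*Proof.* FO and FO+MOD are closed under products. The class $\Delta_{n+1}$ is the closure of $\mathcal B\Sigma_n$ under disjoint unions and unambiguous products [16, 15], and it strictly contains $\mathcal B\Sigma_n$ (see [14, Figure 1]). ∎

**Remark.** In [5] states are not directed, so every state may enter a factor at either end. Making a forward and a backward copy of each state gives a transducer in our sense with the same monoid. Hence our negative results, and the translations of Section 5, apply to that model.

Conversely, the behavior of $aub$ in the sense of [5] is determined by $a$, $\operatorname{bh}(u)$ and $b$. If $\mathbf V$ contains a monoid that is not a group, then $\{\varepsilon\}$ is a $\mathbf V$-language, and closure under unambiguous products makes these data $\mathbf V$-definable. So Theorems 3 and 4 also hold with the conventions of [5], except for varieties of groups.

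## 4 Elimination of look-around

In this section, $\mathbf V$ is closed under unambiguous products.

A deterministic transducer *with look-around* has two $\mathbf V$-morphisms $g'$ and $g:A^*\to N$. At the cut between $u$ and $v$ in an input $uv$, its set of states may depend on $g'(u)$ and $g(v)$. Its transition on the letter $a$ of an input $uav$ may also depend on $g'(u)$ and $g(v)$, and similarly on the endmarkers.

Let $\operatorname{bh}(s,w,t)$ be the behavior of a factor $w$ preceded by a word of $g'$-value $s$ and followed by a word of $g$-value $t$. We speak of a *$\mathbf V$-transducer with look-around* if every map $w\mapsto\operatorname{bh}(s,w,t)$ is $\mathbf V$-definable.

**Proposition 6.** *Every $\mathbf V$-transducer with look-around is equivalent to a deterministic $\mathbf V$-transducer.*

The construction is that of Hopcroft and Ullman. The difficulty is that the transition monoid also records runs that start with false look-around information. We control these runs through a bounded set of positions.

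### 4.1 Critical positions

Let $w=a_1\cdots a_n$ and $P\subseteq\{1,\dots,n\}$. The *cuts of $P$* are $0$, $n$, and the cuts adjacent to positions of $P$. Obtain $P^+$ by adding to $P$ every position $y$ such that, for some cut $i$ of $P$,

- either $y>i$ and $g(w(i,y))N\ne g(w(i,y-1))N$,
- or $y\le i$ and $Ng(w(y-1,i))\ne Ng(w(y,i))$.

These ideals decrease as $y$ moves away from $i$. Each cut therefore adds fewer than $2|N|$ positions.

Put $P_0=\emptyset$ and $P_{m+1}=P_m^+$. The positions of $P_3$ are *critical*. They give a factorization $w=w_0b_1w_1\cdots b_rw_r$ with $r$ bounded, and we call the $w_i$ *segments*. Let $k$ be a $\mathbf V$-morphism that determines $g$. The *profile* of $w$ is $(k(w_0),b_1,k(w_1),\dots,b_r,k(w_r))$.

**Lemma 7.** *The profile is $\mathbf V$-definable.*

*Proof.* Let $w'=w'_0b_1\cdots b_rw'_r$ with $k(w'_i)=k(w_i)$. We show by induction on $m\le3$ that $P_m$ selects corresponding positions in $w$ and $w'$.

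Consider the ideals issued from a cut of $P_m$. They have the same values in both words at the ends of all segments. In $w$ they do not change across a segment. Being monotone, they are constant throughout the corresponding factor of $w'$. Thus they change only at letters $b_i$, and at the same ones as in $w$. This completes the induction.

The given factorization of $w'$ is therefore its critical factorization. Hence the words with the profile of $w$ form the product
$$k^{-1}(k(w_0))\,b_1\cdots b_r\,k^{-1}(k(w_r)),$$
and this product is unambiguous. ∎

Consider the forest with vertices $(i,t)$, for $0\le i\le n$ and $t\in N$, in which the parent of $(i,t)$ is $(i-1,g(a_i)t)$. We call $i$ the *column* of the vertex. Its *reach* is the last column of its subtree, that is, the greatest $d$ with $t\in g(w(i,d))N$. If $i$ is a cut of $P_m$, the definition of $P_m^+$ gives two facts.

- **(F1)** If a vertex of column $i$ has reach $d<n$, then $d+1\in P_{m+1}$.
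- **(F2)** If two vertices of column $i$ have distinct ancestors in column $y$ and the same ancestor in column $y-1$, then $y\in P_{m+1}$.

### 4.2 Proof of Proposition 6

Let $\mathcal A$ be the given transducer. We construct an equivalent $\mathbf V$-transducer $\mathcal B$ with look-around in which $g$ is replaced by the trivial morphism. The mirror construction then removes $g'$.

**Construction.** An initial sweep to the right and back computes the $g$-value of the input. The behavior of the states of this sweep is determined by $g$. The mirror construction needs no such sweep.

A *main state* $(q,t)$ stores a state $q$ of $\mathcal A$ and the value $t$ of the current suffix. If $q$ is backward, then $\mathcal B$ has all the information needed to apply the transition of $\mathcal A$ and to update $t$.

If $q$ is forward and reads $a$, then $\mathcal B$ must find the value of the next suffix in $S=\{t':g(a)t'=t\}$. It halts if $S$ is empty, and proceeds directly if $|S|=1$. Otherwise it enters the search state $(q,\mathrm{id}_S)$.

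- A *search state* $(q,\chi)$ is forward, and $\chi$ is a partial map on $N$ with at least two values. On a letter $b$, let $\chi'(t)=\chi(g(b)t)$. On $\dashv$, let $\chi'$ be the restriction of $\chi$ to $\{1\}$. If $\chi'$ has at least two values, the search continues with $\chi'$. If it has none, $\mathcal B$ halts. If it has a single value $c$, then $\mathcal B$ picks, by a fixed rule, $t_1,t_2\in\operatorname{dom}\chi$ with $\chi(t_1)=c\ne\chi(t_2)$, and enters the return state $(q,t_1,t_2)$.
- A *return state* $(q,t_1,t_2)$ is backward, and $t_1\ne t_2$. On a letter $b$, it moves left to $(q,g(b)t_1,g(b)t_2)$ if these two values differ. Otherwise it applies the transition of $\mathcal A$ from $q$ on $b$, with suffix value $t_1$, and enters the resulting main state.

The two branches followed during a return merge exactly where the search began. The true suffix value is never discarded. Hence $\mathcal B$ is equivalent to $\mathcal A$.

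**Behaviors.** Choose $k$ to determine $g$, $g'$ and all maps $\operatorname{bh}(s,\cdot,t)$ of $\mathcal A$. Fix a left value $s$ and an arbitrary state in which $\mathcal B$ enters a factor $w$. By Lemma 7, it suffices to show that the profile of $w$ determines whether $\mathcal B$ leaves $w$, and in which state.

Suppose that $\mathcal B$ enters in a search state. The set of values of $\chi$ changes only at positions of $P_1$. So the search crosses $w$, or it halts or turns back at such a position. If it turns back, the two branches are distinct in column $0$, and $\mathcal B$ leaves on the left. The profile determines the outcome in each case.

Suppose that $\mathcal B$ enters in a return state. By (F2), the return crosses $w$ or ends at a position of $P_1$. Again the profile determines its outcome.

It remains to follow a run from a main state at a cut $i_0$ of $P_1$. A main state $(q,t)$ at cut $i$ *visits* the vertex $(i,t)$. Call a child *preferred* if its reach is strictly greater than that of all its siblings. It then has the same reach as its parent.

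From a forward main state, $\mathcal B$ selects the preferred child if there is one, without leaving $w$. If two children have reach $n$, it leaves $w$ in a search state. In the other cases it halts. Consequently, each simulated step stays at the same vertex, moves to its parent, or moves to its preferred child.

Let $Z$ be the set of reaches of the vertices in column $i_0$. By (F1), $d+1\in P_2$ for every $d\in Z\setminus\{n\}$. Call a vertex *good* if its reach is in $Z$.

*Claim 1. Every visited vertex is good.*

We use induction on first visits. The initial vertex is good, and so is the preferred child of a good vertex. Suppose that a new vertex is reached as the parent of a good vertex $\nu$. Then $\nu$ lies in a column at most $i_0$. Otherwise the walk started outside the subtree of $\nu$, and would have entered it through that parent. Since the reach of $\nu$ is at least $i_0$, the parent has descendants in column $i_0$. Its reach is the greatest of theirs, so it is good.

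*Claim 2. Let $y$ be a non-critical position. Every good vertex in column $y$ is a preferred child, and every good vertex in column $y-1$ has a preferred child.*

Let a vertex in column $y$ have reach $d\in Z$. If a sibling had reach at least $d$, two branches from column $d$ would merge at $y$. Since $d$ is a cut of $P_2$, (F2) would make $y$ critical. This proves the first assertion. A good vertex in column $y-1$ is not a leaf, since $y\notin P_2$. It thus has a child of the same reach, which is good and hence preferred.

By these claims, during one passage through a segment $w(i,j)$, the visited vertices stay on a single branch, ending at some $(j,t_j)$. If the passage starts on the right, this is the branch of ancestors of the entry vertex. If it starts on the left, it is the branch of successive preferred children. All searches launched during the passage return. Its outcome is therefore given by the behavior
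$$\operatorname{bh}\bigl(s\,g'(w(0,i)),\,w(i,j),\,t_j\bigr)$$
of $\mathcal A$.

Finally, let $(i,t)$ be a good vertex, with $i$ a cut of $P_3$. Its reach $d$ is the last cut of $P_3$ with $t\in g(w(i,d))N$. For a cut $j$ of $P_3$ with $i\le j\le d$, its descendants of reach $d$ in column $j$ are given by
$$\{t'\in g(w(j,d))N : g(w(i,j))\,t'=t\}.$$
The profile determines these data. They give $t_j$ for a passage starting on the left. At a critical position $y$, they tell whether $\mathcal B$ halts, selects a child (and which one), or leaves in a search state. In the last case, the map $\chi$ on leaving is determined by $S$ and $g(w(y,n))$.

So the profile determines the successive passages through segments and the steps at critical positions. It therefore determines the behavior. ∎

## 5 From two-way transducers to transductions

Fix a functional $\mathbf V$-transducer realizing $f$, and let $h$ be the morphism onto its transition monoid. It recognizes the domain of $f$.

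### 5.1 Unambiguous transducers

An *event* is a triple $e=(x,\tau,j)$, where some accepting run applies the transition $\tau$ at position $x$, and $j$ indexes a letter written by $\tau$. We view it as the copy $(\tau,j)$ of $x$. Write $e\to e'$ if some accepting run writes $e$ before $e'$.

**Lemma 8.** *Being an event and the relation $\to$ are $\mathbf V$-predicates.*

*Proof.* Split a run at the one or two marked positions. The existence of a run that uses prescribed transitions there, in a prescribed order, depends only on the marked letters and on the behaviors of the factors they delimit. ∎

**Proposition 9.** *For every variety $\mathbf V$, an unambiguous $\mathbf V$-transducer realizes a $\mathbf V$-transduction.*

*Proof.* The unique accepting run repeats no configuration. Its events, ordered by $\to$, spell the output. ∎

### 5.2 Functional transducers

Now assume that $\mathbf V$ is closed under products. Then $\mathbf V$-predicates are closed under first-order definitions, because quantifying a position inside a factor yields a finite union of products.

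One cannot in general define a run. Take three forward states, with a transition on $a$ between any two distinct states. The transition monoid is aperiodic. But a first-order choice of states on a long word $a^n$ would give the same state to two neighboring cuts. We shall instead reconstruct the output from all runs together.

By functionality, all runs from the initial configuration to a given configuration of an accepting run write the same word. So each event $e$ has a well-defined *rank* $\operatorname{rk}(e)$, the number of letters written before it. Also, cycles of accepting runs write nothing. Hence each event lies on a *simple run*, by which we mean an accepting run with no repeated configuration.

A simple run applies at most $|Q|$ transitions at each position. It writes at most $c$ letters there, for some constant $c\ge1$. Among the first $o$ letters written by a simple run $\rho$, let $\operatorname{cnt}_\rho(o,i)$ be the number written at positions at most $i$. Constants in $O(1)$ depend only on the transducer.

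**Lemma 10.** *There is a $\mathbf V$-definable integer weight $\omega(e,z)$, for events $e$ and positions $z$, such that*
$$\sum_z\omega(e,z)=\operatorname{rk}(e),\qquad \sum_{z\le i}\omega(e,z)=\operatorname{cnt}_\rho(\operatorname{rk}(e),i)+O(1)$$
*for every simple run $\rho$ through $e$ and every cut $i$.*

*Proof.* Mark $e$ in ${\vdash}w{\dashv}$, and regard the rank as a function of the marked word. The *type* of a prefix or suffix is its $h$-type, together with the endmarkers it contains.

Split the marked word as $uv$, and let $u',v'$ have the types of $u,v$. Fix a run leading to $e$. Each of its pieces in $u$ or $v$ can be replaced by a piece in $u'$ or $v'$ with the same ends. Adding the output lengths gives
$$\operatorname{rk}(uv)+\operatorname{rk}(u'v')=\operatorname{rk}(uv')+\operatorname{rk}(u'v).\tag{1}$$

Let $\bar v$ be a fixed representative of the type of $v$. For the split $uv$ at a cut $i\ge0$, put $R(i)=\operatorname{rk}(u\bar v)$. Put $R(-1)=0$ and $\omega(e,z)=R(z)-R(z-1)$. The weights sum to $R(n+1)=\operatorname{rk}(e)$.

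The weight at position $0$ depends only on types. At a later position, with factorization $uav$, the weight is $\operatorname{rk}(ua\bar v)-\operatorname{rk}(u\,\overline{av})$. Since $a\bar v$ and $\overline{av}$ have the same type, (1) shows that it depends only on $a$ and the types of $u$ and $v$. Thus $\omega$ is $\mathbf V$-definable.

For the estimate, follow $\rho$ up to $e$. Keep its pieces in $u$, and replace its boundedly many pieces in $v$ by shortest corresponding pieces in $\bar v$. The new pieces write $O(1)$ letters. ∎

Put $m=(2|Q|^2+1)^{2|Q|}$, $D=mc$ and $K=2D+1$. For $0\le o<|f(w)|$, the *window* of $o$ is the factor of $K$ output letters starting at rank $o$, truncated if the output ends. Call $o$ a *breakpoint* if $o=0$, or its window has fewer than $K$ letters, or its window has no period at most $D$. The next lemma adapts the completeness theorem of [10].

**Lemma 11.** *For a breakpoint $o$, simple runs $\rho,\rho'$ on $w$, and every cut $i$,*
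$$\Lambda(i):=\operatorname{cnt}_\rho(o,i)-\operatorname{cnt}_{\rho'}(o,i)=O(1).$$

*Proof.* The case $o=0$ is trivial, so let $o>0$. We have $\Lambda(-1)=0$, and $\Lambda$ changes by at most $c$ between consecutive cuts.

Annotate each configuration of both runs with the number of window letters already written. At most $2K$ positions write a window letter in either run. They divide the cuts $0,\dots,n$ into at most $2K+1$ intervals.

An annotation does not change while a run stays inside an interval. So every annotation occurring in an interval occurs at one of its two extreme cuts, and each run uses at most $2|Q|$ annotations there. The interval therefore has at most $m$ different pairs of annotated crossing sequences.

Suppose that cuts $i<j$ have the same pair. Delete $w(i,j)$ and reconnect the pieces of each run. This gives two accepting runs on the same word, which must have the same output. Since the annotations match, each run still writes the window as one factor. In the run obtained from $\rho$, this factor starts at rank
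$$o-\operatorname{cnt}_\rho(o,j)+\operatorname{cnt}_\rho(o,i),$$
and similarly for $\rho'$. The two occurrences are thus at distance $|\Lambda(j)-\Lambda(i)|$. If the window is truncated, both occurrences are suffixes and the distance is $0$. Otherwise, a distance in $[1,D]$ would be a period of the window. In both cases the distance is not in $[1,D]$.

If $\Lambda$ varied by at least $mc$ within an interval, that interval would contain $m+1$ cuts with distinct values of $\Lambda$, all within $D$ of one another. Two of them would have the same pair, a contradiction. Summing over the intervals proves the lemma. ∎

**Lemma 12.** *Let $d(z)$ be a $\mathbf V$-definable integer weight, possibly with further positions as parameters. Let $C,r$ be constants. The following is a $\mathbf V$-predicate of the parameters and the ends of an interval: the partial sums of $d$ along the interval stay in $[-C,C]$, and their final value is $r$.*

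*If the sums of $d$ over intervals are uniformly bounded below, then having sum at least $r$ is also a $\mathbf V$-predicate.*

*Proof.* The weight takes finitely many values. Sequences of weights act on $[-C,C]$ by partial translations, and these form an aperiodic monoid. By [18, 12], the first property is first-order in the sequence of weights, and so it is a $\mathbf V$-predicate.

Suppose that all interval sums are at least $-C_0$. If an interval has sum less than $r$, its partial sums lie in $[-C_0,r+C_0]$. Having sum less than $r$ is thus a finite disjunction of properties of the first kind. ∎

**Lemma 13.** *The window of $\operatorname{rk}(e)$, and whether $\operatorname{rk}(e)$ is a breakpoint, are $\mathbf V$-definable. On events whose ranks are breakpoints, equality and order of ranks are $\mathbf V$-predicates.*

*Proof.* When $e\to e'$, their ranks are consecutive exactly if there is no $e''$ with $e\to e''\to e'$. Following such steps reads the window. The rank of $e$ is $0$ exactly if $e$ has no predecessor. These conditions are first-order over the predicates of Lemma 8.

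Let $\operatorname{rk}(e)$ be a breakpoint. By Lemmas 10 and 11, for a suitable constant $C$, we have $\operatorname{rk}(e)=\operatorname{rk}(e')$ exactly if the partial sums of $\omega(e,z)-\omega(e',z)$ stay in $[-C,C]$ and end at $0$. Lemma 12 applies.

Finally, one breakpoint precedes another exactly if they are the ranks of two events related by $\to$. ∎

**Proposition 14.** *If $\mathbf V$ is closed under products, then $f$ is a $\mathbf V$-transduction.*

*Proof.* The *leader* of a breakpoint is the least event of that rank, ordered by position and then by copy. By Lemma 13, leaders, their order and their successor relation are $\mathbf V$-definable. If the output is empty, there are no events. Otherwise its last rank is a breakpoint, whose leader serves as the last node.

Each remaining letter belongs to a *block* $[o,o')$ between consecutive breakpoints. Let $e,e'$ be their leaders, and put
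$$\lambda=o'-o,\qquad d(z)=\omega(e',z)-\omega(e,z),\qquad S(i)=\sum_{z\le i}d(z).$$
The weight $d(z)$ is $\mathbf V$-definable from $e$ and $z$. Also $S(-1)=0$ and $S(n+1)=\lambda$.

Fix a simple run $\rho$, and let $s(i)$ count the letters of the block that it writes at positions at most $i$. Lemmas 10 and 11 give a constant $C$ such that
$$|S(i)-s(i)|\le C.\tag{2}$$
In particular, sums of $d$ over intervals are at least $-2C$, so both parts of Lemma 12 apply.

*Codes.* For $1\le k\le\lambda$, let $z$ be the first position with $S(z)\ge k$, and put $r=S(z)-k$. The triple $(e,z,r)$ is the *code* of the $k$-th letter of the block. Since $0\le r<d(z)$, the number $r$ is bounded.

A triple with $r\ge0$ is a code exactly if $S(z)-S(i)>r$ for all cuts $i<z$, and $\lambda-S(z)\ge-r$. This is a $\mathbf V$-predicate. So are the comparisons of $k$ and $\lambda-k$ with constants. The output order on codes is by the rank of $e$, then by $z$, then by decreasing $r$.

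*Labels.* If $k=1$, the letter is the label of $e$. Suppose that $\lambda\ge2$. The windows strictly between $o$ and $o'$ have length $K$ and a period at most $D$, and consecutive ones overlap on $2D$ letters.

We use the theorem of Fine and Wilf: a word with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$. It shows that these windows, and their factors of length $2D$, all have the same least period $p$. Hence the output from rank $o+1$ to rank $o'+2D-1$ is a prefix of $\alpha\alpha\alpha\cdots$, for a primitive word $\alpha$ of length $p$.

The window of $o$ determines $\alpha$. The window of $o'$ starts with the conjugate of $\alpha$ shifted by $\lambda-1$. As $\alpha$ is primitive, $\lambda\bmod p$ is $\mathbf V$-definable from $e$.

To define the label it remains to define $k\bmod p$, or equivalently $S(z)\bmod p$. Choose one $\mathbf V$-morphism for all the data defined so far, mark $e$, and split the word at cut $z$. Replacing the suffix by one of the same type preserves $S(z)$. Replacing the prefix by one of the same type preserves $\lambda-S(z)$. Both replacements preserve $p$ and $\lambda\bmod p$. Thus $S(z)\bmod p$ depends only on the two types, as required.

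*Copies.* A code involves two positions, and we must attach it to one. Attach it to $z$ if $C<k\le\lambda-C$, and to the position of $e$ otherwise. The second rule concerns at most $2C$ codes per leader, hence boundedly many per position.

Under the first rule, $S(z)>C$ and $S(z-1)<\lambda-C$. By (2), $s(z)>0$ and $s(z-1)<\lambda$. So $\rho$ writes a letter of the block at or to the left of $z$, and a letter of the block at or to the right of $z$. It therefore applies a transition at $z$ while writing this block, that is, between its first and last letters inclusive. Each transition has this property for boundedly many blocks, and $\rho$ applies at most $|Q|$ transitions at $z$. Since $r$ is bounded, boundedly many codes are attached to $z$.

Make the $j$-th code attached to a position, in output order, its $j$-th copy. This is a first-order definition over $\mathbf V$-predicates, so it gives a $\mathbf V$-transduction for $f$. ∎

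## 6 From transductions to two-way transducers

### 6.1 The two-sided Cayley graph

Let $h:A^*\to M$ be a $\mathbf V$-morphism. Its *two-sided Cayley graph* has vertex set $M\times M$. For $s,t\in M$ and $a\in A$, it has an edge $(s,a,t)$ from $(s,h(a)t)$ to $(sh(a),t)$.

The types of the positions of $w$ form a path from $(1,h(w))$ to $(h(w),1)$, the *path of $w$*. Conversely, every path with such ends is the path of its label. An edge is *transient* if it lies on no cycle. For $\gamma=(s,a,t)$, the words whose path uses $\gamma$ form the product $L_\gamma=h^{-1}(s)\,a\,h^{-1}(t)$.

The following is a language form of a known property of the two-sided Karnofsky–Rhodes expansion (see [1, Section 3]).

**Lemma 15.** *$\mathbf V$ is closed under unambiguous products if, and only if, $L_\gamma$ is a $\mathbf V$-language for every $\mathbf V$-morphism and every transient edge $\gamma$.*

*Proof.* The product $L_\gamma$ is ambiguous exactly if the path of some word uses $\gamma$ twice. Since $h$ is onto, this happens exactly if $\gamma$ lies on a cycle. This proves the forward implication.

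Conversely, let $h$ recognize $L$ and $L'$. An unambiguous product $LaL'$ is a finite union of unambiguous products $L_\gamma$, so it is a $\mathbf V$-language. Longer products follow by induction, since in a nonempty unambiguous product $L_0a_1\cdots a_rL_r$ the product $L_1a_2\cdots a_rL_r$ is unambiguous. ∎

### 6.2 Construction of the transducer

**Proposition 16.** *If $\mathbf V$ is closed under unambiguous products, then every $\mathbf V$-transduction is realized by a deterministic $\mathbf V$-transducer.*

*Proof.* By Proposition 6, it suffices to construct a $\mathbf V$-transducer with look-around. Let $h$ determine the domain and all predicates of the transduction.

*Saturation.* The set of types of the positions of a word need not be $\mathbf V$-definable, so we enlarge it. Let $E(u)$ consist of the edges on the path of $u$ and all edges inside the strongly connected components that this path visits. It is determined by $h(u)$ and the transient edges of the path. By Lemma 15, some $\mathbf V$-morphism $g$ determines both $h$ and $E$. We use $g$ as look-around on both sides. Two properties of $E$ are needed.

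- **(E1)** There is a word $\hat u$ with $h(\hat u)=h(u)$ and $E(\hat u)=E(u)$ whose path uses every edge of $E(u)$. It is obtained by inserting cycles in the path of $u$.
- **(E2)** If $(s,a,t)\in E(u)$, then $(s,a,t\,h(w))\in E(uw)$ and $(h(w)s,a,t)\in E(wu)$. Indeed, these multiplications send the path of $u$ into the path of the longer word, and send cycles to closed paths.

*Registers.* Consider the cut between $u$ and $v$, with $uv$ in the domain. A *left type* is a pair of a copy and an element of $E(u)\cup\{(1,{\vdash},h(u))\}$. Whether it describes a node depends only on this pair and $h(v)$, and we keep only those that do. Define *right types* symmetrically, from $E(v)\cup\{(h(v),{\dashv},1)\}$.

A left type $\xi$ and a right type together determine the $h$-type of a pair of positions. The order predicates therefore compare them. Let $\sigma(\xi)$ be the set of right types that precede $\xi$. These sets are the *registers* of the cut. They form a set $\operatorname{Reg}(u,v)$, which depends only on $g(u)$ and $g(v)$. Outside the domain, we let $\operatorname{Reg}(u,v)$ be empty.

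All left and right types occur in $\hat u\hat v$, whose nodes are linearly ordered. Hence $\operatorname{Reg}(u,v)$ is a chain under inclusion.

Each node of ${\vdash}u$ of type $\xi$ *belongs* to the register $\sigma(\xi)$. The *content* of a register is the word formed by its nodes in output order. If $\sigma\subsetneq\sigma'$, all nodes of $\sigma$ precede all nodes of $\sigma'$. To see this, replace $v$ by $\hat v$. This preserves the order of the left nodes, and a right node of type in $\sigma'\setminus\sigma$ now separates them.

For a factor $w$, define
$$\theta_w:\operatorname{Reg}(u,wv)\to\operatorname{Reg}(uw,v),\qquad \theta_w(\sigma)=\{\eta: w\eta\in\sigma\}.$$
Here $\eta$ ranges over the right types at the second cut, and $w\eta$ is obtained by multiplication as in (E2). By (E2), $\theta_w(\sigma(\xi))=\sigma(\xi w)$, so $\theta_w$ does take values in $\operatorname{Reg}(uw,v)$. These maps are non-decreasing and compose along concatenation, and $\theta_\varepsilon$ is the identity. They depend only on $g(u)$, $g(w)$ and $g(v)$.

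*Updates.* At the letter $a$ of $uav$, call *items* the registers of $\operatorname{Reg}(u,av)$ and the nodes at this position. Order registers by inclusion and nodes by the output order. Put a node before a register $\sigma$ if its right type is in $\sigma$, and after $\sigma$ otherwise. This order is linear: on $\hat uav$ every register has a node, and choosing one for each register embeds the items in the output order.

Assign a register $\sigma$ to $\theta_a(\sigma)$, and a node to the register of $\operatorname{Reg}(ua,v)$ to which it belongs. Each register of $\operatorname{Reg}(ua,v)$ thus receives an ordered *list* of items. Its content is the concatenation of their contents and labels. The lists depend only on $g(u)$, $a$ and $g(v)$, and each item occurs in exactly one list.

At $\vdash$, the lists contain only nodes. At $\dashv$, all items form one final list, whose concatenation is the output.

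*The transducer.* The transducer first moves to $\dashv$ in a single state. It halts there if the input is outside the domain. Otherwise it prints the final list and accepts.

To print a node, it writes the label. To print a register $\sigma$, it enters a backward state $\overleftarrow\sigma$ and prints the list of $\sigma$ at the preceding position. It then comes back in a forward state $\overrightarrow\sigma$ and resumes after the unique occurrence of $\sigma$ in the lists of the current position. This machine is deterministic and computes the transduction.

Since the maps $\theta$ are non-decreasing, printing $\sigma'$ across a factor $w$ calls the registers of $\theta_w^{-1}(\sigma')$ in increasing order. The behavior of $w$ is therefore as follows.

- From $\overleftarrow{\sigma'}$, the run leaves in $\overleftarrow\sigma$, where $\sigma$ is the least element of $\theta_w^{-1}(\sigma')$. If this fiber is empty, it leaves in $\overrightarrow{\sigma'}$.
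- From $\overrightarrow\sigma$, the run leaves in the backward state of the next register in the fiber of $\sigma$. If there is none, it leaves in $\overrightarrow{\theta_w(\sigma)}$.

For fixed look-around values, this depends only on $g(w)$. We have constructed a $\mathbf V$-transducer with look-around. ∎

## 7 Necessity of unambiguous products

**Lemma 17.** *Let a functional two-way transducer realize $f$. Suppose that $\operatorname{bh}(u_0)=\operatorname{bh}(u_1)$ and $\operatorname{bh}(v_0)=\operatorname{bh}(v_1)$. Then it is impossible that*
$$f(u_0v_0)=f(u_1v_1)=01\quad\text{and}\quad f(u_0v_1)=f(u_1v_0)=10.$$

*Proof.* Split an accepting run on $u_0v_0$ into pieces at the middle cut. For each piece, fix a replacement in $u_1$ or $v_1$ with the same end states. This gives accepting runs on all four words $u_iv_j$, whose left pieces depend only on $i$ and whose right pieces depend only on $j$.

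Each output contains exactly one $0$, so the same side writes it in all four runs. The same holds for $1$. If one side wrote both letters, their order would depend on only one index, which is false.

By symmetry, let the left side write $0$, in piece number $p_i$, and let the right side write $1$, in piece number $r_j$. The four outputs give $p_0<r_0<p_1<r_1<p_0$, a contradiction. ∎

This already answers the question of [5] on $\mathcal J$-trivial transducers. In a $\mathcal J$-trivial monoid, the words $az$, $bz$, $za$ and $zb$ have the same image when $z$ is a large power of $ab$. Take $u_0=az$, $u_1=bz$, $v_0=za$ and $v_1=zb$. Lemma 17 shows that no $\mathcal J$-trivial transducer realizes the $\mathcal B\Sigma_1$-transduction of Example 2.

**Proposition 18.** *If $\mathbf V$ is not closed under unambiguous products, then some $\mathbf V$-transduction is realized by no functional $\mathbf V$-transducer.*

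*Proof.* By Lemma 15, there are a $\mathbf V$-morphism $h$ and a transient edge $\gamma$ such that $L_\gamma$ is not a $\mathbf V$-language. Choose $\gamma$ so that the strongly connected component $X$ of its source comes as early as possible in a topological order.

Let $L$ be the set of words whose path leaves $X$. A path visits $X$ exactly if it starts there or uses a transient edge entering $X$. Every such edge has an earlier source, and both ends of the path are determined by $h$. Hence $L$ is a $\mathbf V$-language, and it contains $L_\gamma$. Each word of $L$ has exactly one *exit position*, whose type is an edge leaving $X$.

Let $\bar A$ be a disjoint copy of $A$. Let $\pi_0,\pi_1:(A\cup\bar A)^*\to A^*$ be the projections onto the two copies, with bars removed. Define $f$ on $\pi_0^{-1}(L)\cap\pi_1^{-1}(L)$ as follows. The exit position of $\pi_0(w)$ carries a node $0$, and that of $\pi_1(w)$ carries a node $1$. The node $0$ comes first exactly if both exit edges are $\gamma$ or neither is. This is a $\mathbf V$-transduction, for the morphism $(h\pi_0,h\pi_1)$.

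Suppose that a functional $\mathbf V$-transducer realizes $f$. The map $u\mapsto(\operatorname{bh}(u),\operatorname{bh}(\bar u))$ is $\mathbf V$-definable, and $L$ is a $\mathbf V$-language while $L_\gamma$ is not. So this map agrees on some $u_0\in L\setminus L_\gamma$ and $u_1\in L_\gamma$. Now $f(u_i\bar u_j)$ is $01$ for $i=j$ and $10$ otherwise. This contradicts Lemma 17. ∎

## 8 Conclusion

The correspondence of [5] holds exactly for the varieties closed under unambiguous products. Closure under composition, identified there as a main obstacle, is not needed. For example, pairing each letter with its predecessor is a $\mathbf{DA}$-transduction, and so is the identity restricted to words containing the letter $(a,a)$. Their composition has domain $\{a,b\}^*aa\{a,b\}^*$, which is not a $\mathbf{DA}$-language.

For functional nondeterministic transducers, closure under unambiguous products is necessary and closure under all products is sufficient. We do not know whether the weaker condition suffices, even for $\mathbf{DA}$. The proof of Proposition 14 uses unrestricted first-order quantification, which is not available there.
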